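\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{mainthm*}{Main~Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\lVert #1 \rVert_1}
\DeclareMathOperator{\CAT}{CAT}

\title[Property A for two-dimensional systolic complexes]{A Short Proof of Property~A for Two-Dimensional Systolic Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Hoda and Osajda that
  $2$-dimensional systolic complexes, locally finite or not, have
  Property~A.  The required weight functions are built by a recursion
  on the complex itself.  The recursion can always be continued
  because two sets of size $k-1$ with at least $k-2$ common elements
  fit into a set of size $k$.
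\end{abstract}

\maketitle

\section{Introduction}

Yu's Property~A \cite{Yu} asks for an analogue of F{\o}lner sets in a
metric space on which no group need act.  It guarantees a coarse
embedding into Hilbert space, and a finitely generated group has it
precisely when its reduced $C^{\ast}$-algebra is exact
\cite{HigsonRoe,Ozawa}.  Among the nonpositively curved spaces known
to have Property~A are finite dimensional $\CAT(0)$ cube complexes
\cite{BCGNW} and affine buildings \cite{Campbell}.

This note gives a new proof of the following result of Hoda and Osajda
\cite{HodaOsajda}.

\begin{mainthm*}
  Every $2$-dimensional systolic complex has Property~A.
\end{mainthm*}

The complexes in question are the $\CAT(0)$ simplicial $2$-complexes
made of equilateral Euclidean triangles, such as $\tilde A_2$
buildings.  As in \cite{HodaOsajda}, they are not assumed to be
locally finite.

We know of three earlier approaches.  Hoda and Osajda replace the
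complex by a quasi-isometric square complex.  Using the theory of
quadric complexes \cite{Hoda}, they show that its intervals from a
basepoint are $\CAT(0)$ square complexes, and they then invoke the
computations of Brodzki, Campbell, Guentner, Niblo and Wright
\cite{BCGNW} for cube complexes.  Blufstein, Chepoi, Gui and Osajda
\cite{Fit} prove Property~A for uniformly locally finite fit systolic
complexes, and so recover the uniformly locally finite case of the
theorem.  They combine a criterion of \v{S}pakula and Wright
\cite{SpakulaWright} with the convergence of normal clique paths to
intervals.  In \cite{Nagata} the same authors reach the stronger
conclusion that the Assouad--Nagata dimension is finite, by means of a
criterion of Arzhantseva, Niblo, Wright and Zhang \cite{ANWZ}.  To
cover the $2$-dimensional case, both papers use the description of
intervals as regions of the triangular grid due to Chepoi, Labourel
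and Ratel \cite{CLR}.

Our proof needs no square complex, no description of intervals and no
criterion beyond the definition.  Its only geometric input is a
standard fact about the neighbours of a vertex that are closer to a
basepoint (Lemma~\ref{lem:parents}).  From it we construct functions
of norm $k$ by induction on $k$ (Lemma~\ref{lem:recursion}) and add
them up (Theorem~\ref{thm:weights}).  The sums are modelled on the
weight functions of \cite{BCGNW} used in \cite{HodaOsajda}.  After a
shift of index they have the same norm and obey the same estimate, and
we claim no novelty for the functions themselves.  Summing over a
scale parameter is also a familiar device; compare
\cite{SpakulaWright}.  The new step is the recursion, in which the
norm is prescribed in advance instead of being computed.

\section{Preliminaries}

Distances in a complex $Y$ are measured between vertices, along edge
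paths.  We write $Y^0$ for the vertex set and $B_r(v)$ for the set of
vertices within distance $r$ of $v$.  We put $\N=\{0,1,2,\dots\}$.
Inequalities, maxima and minima of functions are taken pointwise, and
$\mathbf{1}_v$ is the indicator function of the vertex $v$.

\subsection{Property A}

We work with the same formulation as \cite{HodaOsajda}, taken from
\cite[Proposition~1.5]{BCGNW}.  A connected complex $Y$ has
\emph{Property~A} if there are constants $C_n$ and nonzero finitely
supported functions $f_{n,v}\colon Y^0\to\N$, for $n\ge 1$ and
$v\in Y^0$, such that $f_{n,v}$ vanishes outside $B_{C_n}(v)$ and
\[
  \lim_{n\to\infty}\ \sup_{vv'\text{ an edge}}\
  \frac{\norm{f_{n,v}-f_{n,v'}}}{\norm{f_{n,v}}}=0 .
\]
The finite sets of Yu's original definition are then
$\{(w,j) : 1\le j\le f_{n,v}(w)\}$.

\subsection{Two-dimensional systolic complexes}

A simplicial complex $Y$ of dimension at most $2$ is \emph{systolic}
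if it is connected and simply connected and no vertex link contains an
embedded cycle of length less than $6$.

Fix a basepoint $\ast\in Y^0$.  The \emph{height} of a vertex $v$ is
$|v|=d(\ast,v)$.  A \emph{parent} of $v$ is a neighbour of $v$ of
height $|v|-1$.

\begin{lem}\label{lem:parents}
  Let $(Y,\ast)$ be a based $2$-dimensional systolic complex.
  \begin{enumerate}
  \item\label{itm:two} Each vertex has at most two parents, and if it
    has two then they are adjacent.
  \item\label{itm:common} Adjacent vertices of equal height have a
    common parent.
  \end{enumerate}
\end{lem}

This is a special case of the projection lemma for systolic complexes;
see Chepoi \cite[Theorem~8.1]{Chepoi} and Januszkiewicz and
\'Swi\k{a}tkowski \cite[Lemma~7.7]{JS}.  A reader who knows it may
pass directly to Section~\ref{sec:weights}.  For completeness we
include the usual Gauss--Bonnet argument (compare \cite{Prytula}),
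which rests on two basic facts.

First, for each embedded cycle $\gamma$ of $Y$ there are a simplicial
disk $D$ and a simplicial map $D\to Y$ taking $\partial D$
isomorphically onto $\gamma$, such that each interior vertex of $D$
lies in at least six triangles.  Any filling of least area will do
\cite[Lemmas~1.6 and~1.7]{JS}, \cite[Theorem~2.7]{Prytula}.  Second,
if $t(x)$ is the number of triangles at a vertex $x$ of a simplicial
disk $E$, then Euler's formula gives
\begin{equation}\label{eq:gb}
  \sum_{x\in\partial E}\bigl(3-t(x)\bigr)
  +\sum_{x\notin\partial E}\bigl(6-t(x)\bigr)=6 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:parents}]
  Let $a\ne b$ have equal height, and let $\sigma$ be either an edge
  $(a,b)$ or a path $(a,v,b)$ with $|v|=|a|+1$.  Call a cycle
  \emph{admissible} if it consists of $\sigma$ and two paths, starting
  at $a$ and at $b$, along which the height drops by one at each step
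  and which meet only at their common last vertex.  Geodesics from $a$
  and $b$ to $\ast$, stopped when they first meet, give such a cycle.
  Fill it by a disk $D$ as above, and give each vertex of $D$ the
  height of its image.  Among the admissible cycles of $D$ choose one
  enclosing the fewest triangles.  Let $E$ be the disk it encloses,
  let $\alpha$ and $\beta$ be its two paths, and let $z$ be their last
  vertex.  We count triangles in $E$.

  Let $x$ be an inner vertex of $\alpha$.  Its two neighbours on
  $\alpha$ differ in height by $2$, so they are not adjacent and
  $t(x)\ge 2$.  If $t(x)=2$, then the two triangles at $x$ share an
  edge $xy$.  As $y$ is adjacent to both of these neighbours, it has
  the same height as $x$.  Reroute $\alpha$ through $y$ instead of
  $x$, and stop both paths at $y$ if $y$ lies on $\beta$.  This gives
  an admissible cycle in $E$ enclosing fewer triangles, which is
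  impossible.  So $t(x)\ge 3$, and likewise on $\beta$.  Interior
  vertices of $E$ contribute at most $0$ to \eqref{eq:gb} and $z$
  contributes at most $2$.  Hence the vertices of $\sigma$ contribute
  at least $4$ in total, and each contributes at most $2$.

  If $\sigma=(a,b)$, it follows that $t(a)=1$.  Then the second vertex
  of $\alpha$ is adjacent to $b$, and its image in $Y$ is a common
  parent of $a$ and $b$.  This proves~(\ref{itm:common}).

  If $\sigma=(a,v,b)$, then the neighbours of $a$ on $\partial E$
  differ in height by $2$, so $a$ contributes at most $1$, and so does
  $b$.  Therefore $t(v)=1$ and $a,v,b$ span a triangle of $Y$.  Thus
  any two parents of $v$ are adjacent in the link of $v$.  The link
  has no $3$-cycle, which proves~(\ref{itm:two}).
\end{proof}

\section{The weighting of $2$-dimensional systolic complexes}
\label{sec:weights}

Throughout this section $(Y,\ast)$ is a based $2$-dimensional systolic
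complex.

\begin{lem}\label{lem:recursion}
  There are functions $g_{k,v}\colon Y^0\to\N$, for $k\ge0$ and
  $v\in Y^0$, such that
  \begin{enumerate}
  \item\label{itm:norm} $\norm{g_{k,v}}=k$ and $g_{k,v}$ vanishes
    outside $B_k(v)$, and
  \item\label{itm:mono} $g_{k,v}\ge g_{k-1,a}$ whenever $k\ge1$ and
    $a$ is a parent of $v$.
  \end{enumerate}
\end{lem}

\begin{proof}
  We use induction on $k$, starting with $g_{0,v}=0$.  Given $k\ge1$
  and $v\in Y^0$, let $m$ be the maximum of the functions $g_{k-1,a}$
  over the parents $a$ of $v$, with $m=0$ if $v=\ast$.

  We claim that $\norm{m}\le k$.  This is clear if $k=1$ or if $v$ has
  at most one parent.  Otherwise, by Lemma~\ref{lem:parents}, $v$ has
  exactly two parents $a$ and $b$, and they have a common parent $c$.
  By the inductive hypothesis, both $g_{k-1,a}$ and $g_{k-1,b}$ are at
  least $g_{k-2,c}$.  Hence
  \[
    m = g_{k-1,a}+g_{k-1,b}-\min(g_{k-1,a},g_{k-1,b})
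    \le g_{k-1,a}+g_{k-1,b}-g_{k-2,c},
  \]
  and summing over $Y^0$ gives $\norm{m}\le 2(k-1)-(k-2)=k$.

  Now put the missing mass at $v$, that is, set
  \[
    g_{k,v}=m+\bigl(k-\norm{m}\bigr)\mathbf{1}_v .
  \]
  This function takes values in $\N$ and satisfies (\ref{itm:norm})
  and (\ref{itm:mono}).
\end{proof}

\begin{thm}\label{thm:weights}
  Let $f_{n,v}=\sum_{k=0}^{n}g_{k,v}$.  Then $f_{n,v}$ is finitely
  supported and vanishes outside $B_n(v)$, and for every $n\ge1$ and
  every edge $vv'$ of $Y$,
  \[
    \frac{\norm{f_{n,v}-f_{n,v'}}}{\norm{f_{n,v}}}\le\frac{4}{n+1}.
  \]
\end{thm}

\begin{proof}
  Lemma~\ref{lem:recursion}(\ref{itm:norm}) gives the statements about
  the support and shows that $\norm{f_{n,v}}=n(n+1)/2$ for all $v$.
  If $u$ is equal to $v$ or is a parent of $v$, then
  $f_{n,v}\ge f_{n-1,u}$.  This is trivial in the first case, and in
  the second it follows by summing
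  Lemma~\ref{lem:recursion}(\ref{itm:mono}) over $1\le k\le n$.  So
  for such $u$,
  \[
    \norm{f_{n,v}-f_{n-1,u}}=\norm{f_{n,v}}-\norm{f_{n-1,u}}=n .
  \]
  For an edge $vv'$, a single vertex $u$ serves for both ends.  Take
  the lower end if the heights differ, and a common parent, given by
  Lemma~\ref{lem:parents}(\ref{itm:common}), if they agree.  The
  triangle inequality yields $\norm{f_{n,v}-f_{n,v'}}\le 2n$, and we
  divide by $n(n+1)/2$.
\end{proof}

Theorem~\ref{thm:weights} verifies the definition of Property~A with
$C_n=n$, and the Main~Theorem is proved.

\begin{rmk}
  The proofs in this section apply to any connected based graph in
  which each vertex has at most two parents, and in which two distinct
  vertices of equal height have a common parent whenever they are
  adjacent or are parents of the same vertex.  The $1$-skeleton of a
  $\CAT(0)$ square complex is such a graph, so the $2$-dimensional
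  case of \cite{BCGNW} is recovered as well.
\end{rmk}

\end{document}
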